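# The Price of Reversibility in the Parallel Pebble Game

Claude

*Autonomous unpublished manuscript*

**Abstract**

The parallel reversible pebble game of Blocki, Holman and Lee [4, 5] measures the cost of evaluating a memory-hard function with a reversible or quantum circuit. Its optimal cost has not been known even on a line. We give an exact recursion for the least cumulative cost on a line and solve it in terms of binary partitions. We then show that any parallel pebbling with $T$ rounds can be made reversible at the price of a factor $O(\sqrt{\log T}\,2^{\sqrt{2\log T}})$ in both time-space product and cumulative cost, and that this factor is optimal. Finally, the largest time-space product of a graph with $N$ vertices and bounded indegree is $\Theta(N^2/\log\log N)$. This answers the question whether it can be $\Omega(N^2)$.

## 1 Introduction

The parallel pebble game is played on a directed acyclic graph $G$ with $N$ vertices and a single sink. A play is a sequence $\mathcal P=(P_0,\ldots,P_T)$ of sets of pebbled vertices with $P_0=\emptyset$. Round $t$ leads from $P_{t-1}$ to $P_t$ and may change any number of vertices. There are two kinds of solution.

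- In an *ordinary* solution, a vertex that receives a pebble in round $t$ has all its parents in $P_{t-1}$. Pebbles may be removed freely, and $P_T$ contains the sink.
- In a *reversible* solution, a vertex that receives or loses a pebble in round $t$ has all its parents in $P_{t-1}\cap P_t$, and $P_T$ consists of the sink alone.

The ordinary game is the standard cost model for data-independent memory-hard functions [6]. The reversible game is the parallel form, introduced in [4], of Bennett's game [1]. Its solutions translate into quantum circuits that can be used in a Grover search. The line $1\to2\to\cdots\to n$ is the graph of an iterated hash function.

The resources of a solution are its time $T(\mathcal P)=T$, its space $S(\mathcal P)=\max_t|P_t|$, and its cumulative cost $C(\mathcal P)=\sum_t|P_t|$. Let $TS(G)$ and $C(G)$ be the least time-space product and the least cumulative cost of a reversible solution. Let $TS_0(G)$ and $C_0(G)$ be the same minima over ordinary solutions. Pebbling the vertices in topological order shows that $C_0\le TS_0\le N^2$, and undoing these moves afterwards shows that $C\le TS<2N^2$. We consider two problems left open by [4, 5].

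1. How much larger than $TS_0(G)$ and $C_0(G)$ can $TS(G)$ and $C(G)$ be?
2. Is there a family of graphs of bounded indegree with $TS(G)=\Omega(N^2)$?

All logarithms are to base 2. On the line, both ordinary costs equal $n$. For the reversible costs $TS(n)$ and $C(n)$, the known bounds [4, 5] are
$$n\,2^{(\sqrt2-o(1))\sqrt{\log n}}\le C(n)\le TS(n)=O\big(n\,2^{2\sqrt{\log n}}\big).$$
The constant 2 in the upper bound is the one that Knill [3] showed to be optimal for the sequential game (see also [2, 14]). For general graphs, [5] bounds $TS/TS_0$ by $O(2^{\sqrt{8\log N}})$ and $C/C_0$ by $2^{O((\log N)^{3/4})}$.

As for the second problem, bounds of $o(N^2)$ are given in [4] for several particular families. The general attack of Alwen and Blocki [7] has cumulative cost $o(N^2)$, but its peak space is $\Omega(N)$. In the sequential game the product can be $\Omega(N^2)$ [8].

Let
$$W(n)=\sqrt{\log n}\;2^{\sqrt{2\log n}}.$$
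We determine $C(n)$ exactly and show that $C(n)$ and $TS(n)$ are both $\Theta(nW(n))$. For every graph, an ordinary solution with $T$ rounds can be made reversible with a constant factor in time and a factor $O(W(T))$ in space and cumulative cost. This settles the first problem up to a constant factor as a function of $T$. As a function of $N$, it shows that the worst ratio is $2^{\Theta(\sqrt{\log N})}$ for both costs. Here we do not determine the constant in the exponent, which lies between $\sqrt2$ and $2$. The answer to the second problem is no: the maximum is $\Theta(N^2/\log\log N)$, in both games. All our lower bounds are statements about pebbling, not about arbitrary circuits.

Our starting point is Knill's method [3]. He cuts a sequential solution at the moment when its lowest pebble is highest, and obtains three smaller solutions, one of them reversed in time. We apply this cut to the number of pebbles in excess of one, and we reassemble the three parts so that they overlap in time. Overlapping computation with uncomputation also occurs in [4], and in [13] for a game that allows measurements. For the second problem we combine the same three-part pattern of computing, using and uncomputing with ideas from [8, 9, 10].

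## 2 Analysis of the parallel game

### 2.1 Solutions on a line

Through Section 2.4 the graph is a line, and "solution" means reversible solution. Call a sequence of configurations *legal* if each of its rounds obeys the reversible rule.

**Observation 2.1** *Let $1\le m<n$.*

*(i) A legal sequence stays legal if it is read backwards, restricted to the vertices $1,\ldots,m$, or restricted to the vertices $m+1,\ldots,n$ regarded as a line.*

*(ii) The position of the highest pebble (0 on the empty board) changes by at most one in each round.*

*(iii) In a solution with $T$ rounds, the vertices above $m$ change only in rounds $m+1,\ldots,T-m$.*

*(iv) $C(n+1)\ge C(n)+3$ for all $n\ge1$.*

**Proof.** Part (i) is immediate. A pebble can be placed on $v>1$ only if $v-1$ is pebbled, so the highest position rises by at most one. Reversal gives the other half of (ii).

The first bound in (iii) follows from (ii). For the second, let $t$ be the last round in which a vertex $v>m$ changes. Then $v-1\in P_t$, and the only vertex of $P_t$ above $m$ is $n$. Hence $v=m+1$ and $m\in P_t$. By (i) and (ii), clearing the first $m$ vertices takes at least $m$ more rounds.

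For (iv), take a solution on $n+1$ vertices and delete vertex 1, which is pebbled in at least two configurations. By (iii), the last round of what remains is idle. Deleting that round saves one more unit of cost. ∎

Taking $m=n-1$ in (iii) shows that every solution has at least $2n-1$ rounds. Call a solution *fast* if it has exactly $2n-1$ rounds. In a fast solution vertex $n$ changes only in round $n$, so $n\in P_t$ exactly when $t\ge n$. Figure 1 gives an example.

```
vertex 6   .  .  .  .  .  #  #  #  #  #  #
vertex 5   .  .  .  .  #  #  .  .  .  .  .
vertex 4   .  .  .  #  #  #  #  .  .  .  .
vertex 3   .  .  #  #  .  .  #  #  .  .  .
vertex 2   .  #  #  #  #  #  #  #  #  .  .
vertex 1   #  #  .  .  .  .  .  .  #  #  .
time       1  2  3  4  5  6  7  8  9  10 11
```

Figure 1. A fast solution for $n=6$ with the optimal cumulative cost 28.

Define the *excess* of a solution by
$$E(\mathcal P)=\sum_t\max(|P_t|-1,\,0).$$
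To *trim* a solution, end it at the first occurrence of $\{n\}$, and then start it at its last empty configuration. Trimming increases neither $C$ nor $E$. In a trimmed solution, every $P_t$ with $0<t<T$ contains a vertex below $n$, and
$$C(\mathcal P)=E(\mathcal P)+T\ge E(\mathcal P)+2n-1. \tag{1}$$

### 2.2 A recursion for $C(n)$

**Theorem 2.2** *We have $C(1)=1$, and for $n\ge2$,*
$$C(n)=\min\big(2C(m)+C(n-m)+2n-3m \;\big|\; 1\le m<n\big).$$
*The cost $C(n)$ is attained by a fast solution.*

**Proof.** We use induction on $n$, and prove in addition that every solution on $n$ vertices satisfies
$$E(\mathcal P)\ge C(n)-(2n-1). \tag{2}$$
The case $n=1$ is clear. Let $n\ge2$, write $g(m)$ for the expression being minimized, and let $\mu$ be its minimum.

For the lower bound, let $\mathcal P$ be a trimmed solution, and put
$$m=\max_{0<t<T}\min P_t .$$
Then $1\le m<n$. Let $\tau$ be a time at which the maximum is attained. Split $P_t$ into its lower part $P_t'=P_t\cap\{1,\ldots,m\}$ and its upper part $P_t''=P_t\setminus P_t'$. By the choice of $m$, the lower part is nonempty for $0<t<T$. Therefore
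$$E(\mathcal P)=\sum_{0<t<T}(|P_t'|-1)+\sum_{0<t<T}|P_t''| .$$

We have $P_0'=P_T'=\emptyset$ and $P_\tau'=\{m\}$. Thus $(P_0',\ldots,P_\tau')$ and $(P_T',P_{T-1}',\ldots,P_\tau')$ are solutions on $m$ vertices. The first sum is the total of their excesses. By (2) for $m$, it is at least $2(C(m)-2m+1)$.

By Observation 2.1(iii), $(P_0'',\ldots,P_{T-m}'')$ is a solution on $n-m$ vertices. Each of the next $m-1$ upper parts equals $\{n\}$. So the second sum is at least $C(n-m)+m-1$. Adding the two bounds gives
$$E(\mathcal P)\ge g(m)-(2n-1)\ge\mu-(2n-1).$$
By (1), $C(n)\ge\mu$. Inequality (2) will follow once we have shown that $C(n)\le\mu$.

For the upper bound, note that
$$g(m)-g(n-m)=\big(C(m)-3m\big)-\big(C(n-m)-3(n-m)\big).$$
By Observation 2.1(iv), the minimum of $g$ is attained at some $m\le n/2$. Let $\mathcal A=(A_t)$ and $\mathcal B=(B_t)$ be fast solutions on $m$ and $n-m$ vertices. Extend $\mathcal B$ by $B_t=\emptyset$ for $t<0$ and by $B_t=\{n-m\}$ after its last round. For $0\le t\le 2n-1$ define
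$$P_t'=\begin{cases}A_t&\text{for } t\le 2m-1,\\ \{m\}&\text{for } 2m\le t<2n-2m,\\ A_{2n-1-t}&\text{for } t\ge 2n-2m,\end{cases}
\qquad P_t''=\{m+v\mid v\in B_{t-m}\}. \tag{3}$$

The lower part is a legal sequence. Since $\mathcal A$ is fast, it contains $m$ exactly for $m\le t\le 2n-m-1$. The upper part changes only in rounds $m+1,\ldots,2n-m-1$, so vertex $m$ is pebbled before and after each such round. Hence $P_t=P_t'\cup P_t''$ is a fast solution on $n$ vertices.

Its lower part costs $2C(\mathcal A)+2n-4m$, and its upper part costs $C(\mathcal B)+m$. If $\mathcal A$ and $\mathcal B$ are optimal, the total is $g(m)=\mu$. ∎

Thus the least cumulative cost and the least time are attained by the same solution. Table 1 lists some values, and the appendix gives expressions for computing more.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 20 | 50 | 100 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
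| $C(n)$ | 1 | 4 | 9 | 14 | 21 | 28 | 37 | 46 | 55 | 64 | 186 | 720 | 1914 |

Table 1. Values of $C(n)$.

### 2.3 Properties of $C(n)$

A *binary partition* is a finite multiset of powers of two, possibly empty. Its *size* is the sum of its parts. Let $y(n)$ be the least total size of $n$ distinct binary partitions.

**Theorem 2.3** $C(n)=n+2y(n)$.

**Proof.** Substituting $C(n)=n+2Y(n)$ in Theorem 2.2 gives $Y(1)=0$ and
$$Y(n)=\min\big(2Y(m)+Y(n-m)+n-m \;\big|\; 1\le m<n\big).$$
We check that $y$ satisfies the same recursion. Clearly $y(1)=0$.

Doubling every part is a bijection from all binary partitions onto those with no part 1. Adjoining a part 1 is a bijection from all binary partitions onto the remaining ones. So the least total size of $m$ distinct partitions of the first kind and $n-m$ of the second is $2y(m)+y(n-m)+n-m$.

For $n\ge2$, an optimal set contains the empty partition and the partition $\{1\}$, since these are the only ones of size less than 2. Both kinds therefore occur, and the minimum is taken over $1\le m<n$. ∎

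In terms of first differences, with $C(0)=0$, the sequence $C(n)-C(n-1)$ is nondecreasing. It takes the value $2x+1$ once for each binary partition of $x$. Mahler [12] studied the number of these partitions. A rough estimate is enough for us.

### 2.4 Asymptotic bounds

**Lemma 2.4** *For $n\ge2^8$ and $h=\lfloor\sqrt{2\log n}\rfloor-3$, we have $C(n)\ge nh2^h$.*

**Proof.** Give a binary partition of size $x$ the weight $e^{h-x/2^h}$. This is at least 1 when $x\le h2^h$. So the number of partitions of size at most $h2^h$ is bounded by the total weight, which is
$$e^h\prod_{i\ge0}\big(1-e^{-2^{i-h}}\big)^{-1}.$$
Since $(1-e^{-u})^{-1}\le e^u/u$, the factors with $i<h$ have product at most $e\,2^{h(h+1)/2}$. The other factors have product less than 3, because $\sum_{j\ge0}e^{-2^j}<2/3$. The number in question is therefore at most
$$3e^{h+1}2^{h(h+1)/2}<2^{(h+3)^2/2-1}\le n/2 .$$
Hence $y(n)\ge(n/2)h2^h$, and Theorem 2.3 gives the result. ∎

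For the time-space product we must control the peak number of pebbles. We do so by using (3) with blocks of equal length.

**Lemma 2.5** *For $n\ge2$ and $h=\lceil\sqrt{2\log n}\rceil$, there is a fast solution on $n$ vertices with at most $(h+1)2^h$ pebbles.*

**Proof.** Let $\mathcal A$ be a fast solution on $m$ vertices. Put $\mathcal A^{(1)}=\mathcal A$. For $k\ge2$, let $\mathcal A^{(k)}$ be obtained from (3) with $\mathcal A$ below and $\mathcal A^{(k-1)}$ above. This is a fast solution on $k$ blocks of $m$ vertices each.

Unwinding the definition shows that block $i$ executes $\mathcal A$ in the rounds strictly between $(i-1)m$ and $(i+1)m$. For $i<k$, it also executes $\mathcal A$ backwards in the rounds strictly between $(2k-i-1)m$ and $(2k-i+1)m$. So the executions occupy the open intervals $((j-1)m,(j+1)m)$ for $j=1,\ldots,2k-1$, one each. At most two are in progress in any round. Every other block holds at most one pebble. Consequently
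$$S(\mathcal A^{(k)})\le 2S(\mathcal A)+k .$$

Start with the one-round solution on one vertex, and apply this construction with $k=2,4,\ldots,2^h$ in turn. By induction, the space after the step with $k=2^j$ is at most $(j+1)2^j$. The result is a fast solution on $n'=2^{h(h+1)/2}\ge n$ vertices.

Now restrict it to its last $n$ vertices. By Observation 2.1(iii), these change only in the $2n-1$ rounds $n'-n+1,\ldots,n'+n-1$. Those rounds form the required solution. ∎

**Theorem 2.6** *Both $C(n)$ and $TS(n)$ are $\Theta(nW(n))$.*

**Proof.** We have $C(n)\le TS(n)$. In both lemmas $h=\sqrt{2\log n}+O(1)$, so $h2^h=\Theta(W(n))$. ∎

In particular, $\Theta(W(n))$ pebbles are necessary and sufficient to solve the line in $O(n)$ rounds.

### 2.5 Making a solution reversible

We return to an arbitrary graph $G$. An ordinary solution may be started at its last empty configuration. We assume that this has been done, so that $T(\mathcal P)\le C(\mathcal P)$.

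**Theorem 2.7** *Let $\mathcal P$ be an ordinary solution for $G$ with $T\ge2$ rounds. There is a reversible solution $\mathcal R$ for $G$ with*
$$T(\mathcal R)<4T,\qquad S(\mathcal R)=O\big(W(T)\,S(\mathcal P)\big),\qquad C(\mathcal R)=O\big(W(T)\,C(\mathcal P)\big).$$
*The implied constants are absolute. The factor $W(T)$ cannot be improved by more than a constant in either bound.*

**Proof.** As in [1, 5], a pebble on a line stands for a whole configuration of $\mathcal P$. To control the cumulative cost we average over the position of $\mathcal P$ along the line.

Let $\mathcal Q=(Q_t)$ be the solution of Lemma 2.5 on $2T$ vertices. Then $S(\mathcal Q)=O(W(T))$. Choose a shift $r\in\{0,\ldots,T-1\}$. Put $L_i=P_{i-r}$ for $r<i\le r+T$, and $L_i=\emptyset$ for all other $i\ge0$. Every vertex of $L_i\setminus L_{i-1}$ has its parents in $L_{i-1}$. Define
$$R_t=\bigcup_{i\in Q_t}L_i .$$

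Suppose that $v\in R_t\setminus R_{t-1}$. Then $v\in L_i$ for some $i\in Q_t\setminus Q_{t-1}$. Either $i=1$ or $i-1\in Q_{t-1}\cap Q_t$. In both cases $L_{i-1}\subseteq R_{t-1}\cap R_t$. It follows that $v\notin L_{i-1}$, so the parents of $v$ lie in $L_{i-1}$ and hence in $R_{t-1}\cap R_t$. Exchanging $t$ and $t-1$ gives the same conclusion when $v$ loses a pebble. Thus every round obeys the reversible rule.

The sequence begins empty and ends with $L_{2T}=\emptyset$. It contains the sink whenever $r+T\in Q_t$, which happens at some time. Keep the sink pebbled from its first appearance on. This is allowed because the sink is not a parent of any vertex. We obtain a reversible solution $\mathcal R$ with $4T-1$ rounds and at most $S(\mathcal Q)S(\mathcal P)+1$ pebbles.

Let $a_i$ be the number of times $t$ with $i\in Q_t$. Then
$$C(\mathcal R)\le 4T+\sum_{j=1}^T|P_j|\,a_{j+r}.$$
For each $j$, the average of $a_{j+r}$ over the $T$ shifts is at most $C(\mathcal Q)/T\le4S(\mathcal Q)$. So some shift gives $C(\mathcal R)\le 4T+4S(\mathcal Q)C(\mathcal P)$, as required.

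For the last assertion, take the line on $n$ vertices and its ordinary solution with $T=n$, $S=1$ and $C=n$. By Theorem 2.6, every reversible solution has cumulative cost $\Omega(nW(n))$. If it has $O(n)$ rounds, it must use $\Omega(W(n))$ pebbles. ∎

**Corollary 2.8** *The largest value of $C(G)/C_0(G)$ over graphs with $N$ vertices lies between $\Omega(W(N))$ and $O(W(N^2))$. The same holds for $TS(G)/TS_0(G)$. In particular, both maxima are $2^{\Theta(\sqrt{\log N})}$.*

**Proof.** The line gives the lower bounds. An ordinary solution that is optimal for either cost has at most $N^2$ rounds, so Theorem 2.7 gives the upper bounds. ∎

### 2.6 Asymptotics of the largest $TS$

On a general graph, the place of a single checkpoint is taken by the set of values that cross a cut. We analyze the resulting recursion in an auxiliary game.

There are $B\ge2$ *blocks* $1,\ldots,B$. For each $i<j$ there is a *bundle* $(i,j)$ of weight $c_{ij}\ge0$, and $\sum_{i<j}c_{ij}\le1$ for every $j$. A state is a set of bundles, and its weight is the sum of their weights. Block $i$ is *open* if the state contains every bundle $(h,i)$ with $h<i$. A move adds or deletes one bundle $(i,j)$, and it is allowed when block $i$ is open. Every move can be undone.

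The next lemma is a weighted, reversible form of the argument of Hopcroft, Paul and Valiant [9]; compare also [11].

**Lemma 2.9** *Any block $j$ can be opened from the empty state in at most $2^{B^2}$ moves, using only bundles among the blocks $1,\ldots,j$, and passing only through states of weight $O(B/\log B)$.*

**Proof.** For an interval $I$ of blocks, consider the game restricted to the bundles with both ends in $I$. Let $M(I)$ be their total weight. Let $\rho(I)$ be the least weight bound under which each block of $I$ can be opened from the empty state in this game. Put $\sigma(I)=\rho(I)+1$. A single block has $\sigma=1$.

Split $I$ into a first part $I_1$ and a second part $I_2$. Let $\kappa$ be the total weight of the bundles from $I_1$ to $I_2$. We can *fetch* such a bundle $(h,i)$ in three steps: open $h$ within $I_1$, add $(h,i)$, and reverse the opening. The same steps drop it again. They temporarily use weight at most $\rho(I_1)$.

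Blocks of $I_1$ are opened within $I_1$. There are two ways to open a block of $I_2$.

- Fetch all bundles from $I_1$ to $I_2$, and then follow the strategy for $I_2$.
- Follow the strategy for $I_2$ at once. Before each move on a bundle leaving block $i$, fetch the bundles from $I_1$ to $i$, and drop them after the move. At the end, fetch those entering the target block. The fetched bundles never weigh more than 1 in total.

These give, respectively,
$$\sigma(I)\le\kappa+\max(\sigma(I_1),\sigma(I_2)),\qquad \sigma(I)\le\sigma(I_1)+\sigma(I_2). \tag{4}$$

Let $\varphi(s)=\frac13 s\log s$. We prove $M(I)\ge\varphi(\sigma(I))$ by induction on the length of $I$. For a single block both sides vanish.

For a longer interval, move the split point from left to right. The difference $\sigma(I_1)-\sigma(I_2)$ is at most 0 at the first split and at least 0 at the last. By the second inequality of (4), applied with a single block as one part, it increases by at most 2 at each step. So there is a split at which it lies in $[-1,1]$. At this split let $a\ge b$ be the two values of $\sigma$. Then $a\le b+1\le2b$.

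If $\sigma(I)\le a$, the claim follows from the induction hypothesis. Otherwise (4) gives $a<\sigma(I)\le a+b$ and
$$M(I)\ge\varphi(a)+\varphi(b)+\sigma(I)-a .$$
It is therefore enough to show that $\varphi(s)-(s-a)\le\varphi(a)+\varphi(b)$ for $a\le s\le a+b$. The left side is convex in $s$, so we need only check the endpoints. The case $s=a$ is clear. For $s=a+b$, the binary entropy function is at most 1, so
$$\varphi(a+b)-\varphi(a)-\varphi(b)\le(a+b)/3\le b .$$
This completes the induction.

For $I=\{1,\ldots,j\}$ we have $M(I)\le B$, and hence $\sigma(I)=O(B/\log B)$. A shortest sequence that opens $j$ under this weight bound repeats no state. It thus has at most $2^{B^2}$ moves. ∎

The number of moves is exponential in $B^2$. We can afford it because parallelism makes each move very short.

**Theorem 2.10** *Every graph with $N$ vertices and indegree at most $\delta$ has a reversible solution with $(4+o(1))N$ rounds and $O(\delta N/\log\log N)$ pebbles.*

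**Proof.** Number the vertices $0,\ldots,N-1$ in topological order, and put
$$\ell=\lceil\log N\rceil,\qquad r=\lceil \ell^{3/4}\rceil,\qquad B=\lceil \ell^{1/3}\rceil,\qquad d=2^{\ell-r}.$$

We first apply Valiant's depth reduction [10]. Classify each edge by the most significant bit in which its endpoints differ. Choose the $r$ classes with the fewest edges. Let $X$ consist of the sink and the tails of the edges in these classes. Then $|X|\le\delta Nr/\ell+1$. Deleting the $r$ chosen bits from the vertex numbers gives labels that increase strictly along every edge of $G-X$. So every path in $G-X$ has at most $d$ vertices.

Divide the vertices into consecutive intervals $V_1,\ldots,V_B$, each of size at most $\lceil N/B\rceil$. For $i<j$, let $U_{ij}$ be the set of vertices of $V_i$ that have a child in $V_j$. Put $w=\delta\lceil N/B\rceil$ and $c_{ij}=|U_{ij}|/w$. These weights define an auxiliary game.

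Write $X_j=X\cap(V_1\cup\cdots\cup V_j)$, with $X_0=\emptyset$. The solution has $B$ stages, and stage $j$ leads from the configuration $X_{j-1}$ to $X_j$. During stage $j$, a state of the auxiliary game is represented by the configuration consisting of $X_{j-1}$ and the sets $U_{hi}$ for the bundles $(h,i)$ in the state.

Consider a move on a bundle $(i,i')$ with $i<i'\le j$. Let $Z$ and $Z'$ represent the states before and after it. They differ only within $V_i$, and both contain $X\cap V_i$. Since block $i$ is open, both also contain every parent of a vertex of $V_i$ that lies outside $V_i$.

Starting from $Z$, pebble in each round all missing vertices of $V_i$ whose parents are pebbled. These rounds only add pebbles, so they obey the reversible rule. The missing vertices lie in $G-X$, so we reach $Z\cup V_i$ within $d$ rounds. The same procedure leads from $Z'$ to $Z'\cup V_i=Z\cup V_i$, and we run it backwards. Thus one move takes at most $2d$ rounds and $|V_i|$ additional pebbles.

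Stage $j$ now consists of three steps.

1. Open block $j$ by simulating the moves of Lemma 2.9.
2. Pebble the vertices of $V_j$ one by one in increasing order. Then clear those of $V_j\setminus X$ in decreasing order.
3. Run step 1 backwards, leaving the pebbles on $X\cap V_j$ in place.

Step 2 is legal because block $j$ is open. Step 3 is legal because step 1 changes no vertex of $V_j$. After stage $B$ the configuration is $X$, which contains the sink. To finish, run all the stages backwards while keeping the sink pebbled.

The number of rounds is at most
$$4N+8B\,2^{B^2}d=4N+o(N),$$
since $B^2=O(\ell^{2/3})$ and $d\le2N\,2^{-\ell^{3/4}}$. The number of pebbles is at most
$$|X|+O(wB/\log B)+\lceil N/B\rceil=O(\delta N/\log\log N). \qquad ∎$$

For the matching lower bound we use the following result of Lengauer and Tarjan [8]. It concerns the ordinary sequential game, in which a move changes one vertex.

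*There are constants $\epsilon,K>0$ with the following property. For all large $n$ and all integers $s$ with $Kn/\log n\le s\le\epsilon n$, there is a graph with at most $n$ vertices and indegree at most 2 for which every pebbling with at most $s$ pebbles takes at least $2^{2^{\epsilon n/s}}$ moves.*

We may assume that this graph has a single sink. Joining several sinks by a binary tree at most doubles the number of vertices, which affects only the constants.

**Theorem 2.12** *Fix $\delta\ge2$. Over graphs with $N$ vertices and indegree at most $\delta$, the largest values of $TS(G)$ and of $TS_0(G)$ are both*
$$\Theta\big(N^2/\log\log N\big).$$

**Proof.** Every reversible solution is an ordinary one, so $TS_0(G)\le TS(G)$. The upper bound follows from Theorem 2.10.

For the lower bound, let $n=\lfloor N/2\rfloor$ and $s=\lfloor\epsilon n/\log(4\log N)\rfloor$. For large $N$, the result just quoted gives a graph $G'$ with at most $n$ vertices that needs at least $N^4$ moves if only $s$ pebbles are used. Attach a path to its sink to obtain a graph $G$ with $N$ vertices.

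Consider an ordinary solution for $G$ with time $T$ and space $S$. The path forces $T\ge N/2$. Restrict the solution to $G'$, and make the changes of each round one at a time, placements first. This is a sequential pebbling of $G'$ with at most $2S$ pebbles and at most $2TS$ moves. Hence either $2TS\ge N^4$ or $2S>s$. In the second case $TS\ge Ns/4$. Either way, $TS=\Omega(N^2/\log\log N)$. ∎

## A Appendix

### A.1 Mathematica expressions for $C(n)$

The recursion of Theorem 2.2 can be evaluated as follows. Only $m\le n/2$ needs to be considered.

```
CPar[1] = 1;
CPar[n_] := CPar[n] =
  Min[Table[2 CPar[m] + CPar[n-m] + 2 n - 3 m, {m, 1, Floor[n/2]}]];
```

For large $n$ it is faster to use Theorem 2.3. Here `bp[x]` is the number of binary partitions of $x$.

```
bp[0] = 1;
bp[x_] := bp[x] = bp[x-1] + If[EvenQ[x], bp[x/2], 0];

CFast[n_] := Module[{x = 0, left = n, c = 0, k},
    While[left > 0,
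      k = Min[left, bp[x]]; c += k (2 x + 1); left -= k; x++];
    c];
```
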